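\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pg}{\mathcal{P}}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\begin{center}
{\bf AN ELEMENTARY PROOF OF RIGIDITY\\ FOR EMBEDDINGS OF PANTS GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of Aramayona's theorem that locally injective simplicial maps of pants graphs come from embeddings of surfaces. It uses only the connectivity of the pants graph and elementary surface topology, and assumes no rigidity theorem for pants graphs, curve complexes or mapping class groups.
\end{abstract}

\section{Introduction and main results}

An inclusion of surfaces gives an inclusion of pants graphs: one completes all the pants decompositions of the smaller surface by the same multicurve. Accordingly, a map $\phi:\pg(\Sigma_1)\to\pg(\Sigma_2)$ of pants graphs is called \emph{induced} by a $\pi_1$-injective embedding $h:\Sigma_1\to\Sigma_2$ when it has the form $\phi(v)=h(v)\cup Q$, for a fixed multicurve $Q$ disjoint from $h(\Sigma_1)$. The rigidity problem asks whether there are any other inclusions.

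Margalit \cite{Mar} proved that there are no other automorphisms. Aramayona \cite[Theorems A and C]{Ara} then settled the general problem. His result covers all simplicial maps that are \emph{locally injective}, meaning injective on the union of the edges at each vertex.

\begin{thma}[\cite{Ara}]
Let $\Sigma_1,\Sigma_2$ be compact orientable surfaces whose components have negative Euler characteristic, and assume that all components of $\Sigma_1$ have complexity at least $2$. Then any locally injective simplicial map $\phi:\pg(\Sigma_1)\to\pg(\Sigma_2)$, and so any injective one, is induced by a $\pi_1$-injective embedding $\Sigma_1\to\Sigma_2$.
\end{thma}

The proof in \cite{Ara} reduces the statement to Margalit's theorem, which rests in turn on the theorem of Ivanov, Korkmaz and Luo on automorphisms of the curve complex \cite{Iva,Kor,Luo}. It also needs the isomorphism classification of pants graphs. This is deduced from the classification of mapping class groups \cite{Sha}, with separate arguments in complexities $2$ and $3$.

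The aim of this note is to prove Theorem A without any of these results. The argument treats all surfaces at once, connected or not, and involves no induction on complexity.

Section \ref{defs} lists the facts that we assume. In Section \ref{objects} we discuss Farey graphs and \emph{linked edges}, which are our main tool. They are used three times. The first use, in Section \ref{proofB}, shows that $\phi$ acts one curve at a time. Here $\pg_M$ is the subgraph spanned by the pants decompositions that contain the multicurve $M$.

\begin{thmb}
Let $\phi:\pg(\Sigma_1)\to\pg(\Sigma_2)$ be a locally injective simplicial map. There are a multicurve $Q$ on $\Sigma_2$ and a map $f$ from the curves of $\Sigma_1$ to the curves of $\Sigma_2$ with the following properties.
\begin{enumerate}
\item[(1)] For each vertex $v$, the map $f$ is injective on $v$ and $\phi(v)=f(v)\sqcup Q$.
\item[(2)] For each multicurve $M$, the map $\phi$ sends $\pg_M$ onto $\pg_{f(M)\cup Q}$. It does so isomorphically if $M$ is one curve short of a pants decomposition.
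\end{enumerate}
\end{thmb}

The second use, in Section \ref{conseq}, shows that $f$ rescales Dehn twisting by a factor that is constant on each component of $\Sigma_1$, and therefore equals $\pm1$. This one computation distinguishes one-holed tori from four-holed spheres and also makes orientations consistent. In Section \ref{proofA} it allows us to build a homeomorphism that agrees with $\phi$ around one vertex. The third use of linked edges spreads the agreement over the whole graph.

Several ingredients have earlier sources, although all are proved here. Lemma \ref{farey} comes from \cite{Mar,Sha,Ara}. Reading off a curve from a Farey graph with a marked vertex, and checking consistency along short circuits, is Margalit's idea \cite{Mar}. Our circuits are the $4$- and $5$-tuples of \cite{Ara}, and Theorem B is a variant of Theorem B there. The relation that we call touching is the adjacency relation of \cite{BM,Sha}. Assembling a homeomorphism from pairs of pants is a standard device, see \cite{Irm}, and Funar and Nguyen \cite{FN} use half twists to analyse the link of a vertex for an infinite planar surface. Orientations of Farey graphs play a role in \cite{Luo,BF}. What appears to be new is the twisting argument of Lemma \ref{twist}, and the direct route to Theorem A that it opens.

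Among later works, the closest is that of Hern\'andez Hern\'andez, Leininger and Maungchang \cite{HLM}, who obtain the finer conclusion that pants graphs contain finite rigid subgraphs. They build on \cite{Mau} and on Margalit's classification of pentagons and hexagons, and treat spheres, the two-holed torus and the closed surface of genus two before the general case. Boggi and Funar \cite{BF} shorten the deduction of Margalit's theorem from the rigidity of the curve complex. For versions of Theorem A for other graphs, see \cite{Ara2,EF}.

\section{Definitions and basic results}\label{defs}

\subsection{Curves and the pants graph.}

Surfaces are compact and oriented, and their components have negative Euler characteristic. A \emph{curve} is an isotopy class of essential, non-peripheral simple closed curves. Two curves \emph{cross} if their geometric intersection number is positive, and are \emph{disjoint} otherwise; thus a curve is disjoint from itself. A curve is \emph{separating} if it separates its component. We write $t_\alpha$ for the right Dehn twist about $\alpha$.

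A \emph{multicurve} is a set of pairwise disjoint curves, and a \emph{pants decomposition} is a maximal one. The number of curves in a pants decomposition is the \emph{complexity} of the surface. The boundary components of a pair of pants are its \emph{cuffs}.

Let $v$ be a pants decomposition of $\Sigma$ and let $\alpha\in v$. After cutting $\Sigma$ along $v-\alpha$, the component containing $\alpha$ is a one-holed torus or a four-holed sphere. We call it the \emph{piece} $X(v,\alpha)$. Its curves are exactly those that complete $v-\alpha$ to a pants decomposition. For a piece $X$, put
\[
k(X)=1 \ \text{ if $X$ is a one-holed torus},\qquad k(X)=2 \ \text{ otherwise}.
\]
The vertices of the \emph{pants graph} $\pg(\Sigma)$ are the pants decompositions. An edge replaces some $\alpha\in v$ by a curve of $X=X(v,\alpha)$ that meets $\alpha$ exactly $k(X)$ times.

Distinct curves $\alpha,\beta\in v$ \emph{touch} in $v$ if they are cuffs of a common pair of pants. Equivalently, $\beta$ is a boundary curve of $X(v,\alpha)$; or again, $\alpha$ and $\beta$ lie in the same component of $\Sigma$ cut along $v-\{\alpha,\beta\}$. Since a pair of pants has only three cuffs, \emph{the pieces of two touching curves are never both tori}.

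\subsection{Standard facts.}

We take the following for granted. The first fact is the connectivity of pants graphs \cite{HT,HLS}, applied to the components of $\Sigma-M$. For the others see \cite[Section 3]{Luo} and \cite[Section 2.2]{FM}.

\begin{enumerate}
\item[(F1)] The graph $\pg_M$ is connected for every multicurve $M$, including $M=\emptyset$.

\item[(F2)] Any two distinct curves of a piece $X$ cross and fill $X$. Hence a curve of $\Sigma$ that crosses a curve of $X$, or a boundary curve of $X$, is disjoint from at most one curve of $X$.

\item[(F3)] The curves of $X=X(v,\alpha)$ are labelled by \emph{slopes} in $\mathbb{Q}\cup\{\infty\}$, and the orientation determines the labelling up to $\mathrm{PSL}_2(\mathbb{Z})$. This identifies
\[F(v,\alpha):=\pg_{v-\alpha}\]
with the Farey graph, the $1$-skeleton of the Farey triangulation, whose automorphism group is $\mathrm{PGL}_2(\mathbb{Z})$. If $\alpha$ has slope $\infty$, its neighbours are the integers and $t_\alpha$ acts by $x\mapsto x+k(X)$.

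\item[(F4)] A curve of a four-holed sphere divides the boundary components into two pairs. The vertices of any Farey triangle give all three pairings.
\end{enumerate}

By (F3), an isomorphism between the Farey graphs of two pieces is determined by its values on three vertices, and has a \emph{sign} $\varepsilon=\pm1$, its determinant. If it sends $\infty$ to $\infty$, it has the form $x\mapsto\varepsilon x+n$ with $n\in\mathbb{Z}$. A homeomorphism of pieces has sign $+1$ exactly when it preserves orientation.

\section{Two objects in the pants graph}\label{objects}

From now on $\phi:\pg(\Sigma_1)\to\pg(\Sigma_2)$ is a locally injective simplicial map.

\subsection{Farey graphs.}

\begin{lemma}[Images of Farey graphs]\label{farey}
For each vertex $v$ there is an injection $f_v:v\to\phi(v)$ such that, for all $\alpha\in v$, the map $\phi$ sends $F(v,\alpha)$ isomorphically onto $F(\phi(v),f_v(\alpha))$.
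\end{lemma}

\begin{proof}
An edge of a pants graph, with endpoints $M\cup\beta$ and $M\cup\beta'$, lies in just one graph of the form $F(\cdot,\cdot)$, namely $\pg_M$. Every triangle on this edge lies in $\pg_M$ too, since a third vertex missing a curve of $M$ would contain the crossing curves $\beta$ and $\beta'$. Any two triangles of $F=F(v,\alpha)$ are joined by a chain of triangles sharing edges. So $\phi(F)$ lies in a single graph $F'=F(\phi(v),f_v(\alpha))$, and this defines $f_v$.

The neighbours of a vertex of the Farey graph span a bi-infinite line, and an injective simplicial map between such lines is bijective. Thus $\phi:F\to F'$ becomes a covering map once the triangles are filled in. The Farey triangulation is simply connected, so this map is an isomorphism. Finally, if $f_v(\alpha)=f_v(\beta)$ with $\alpha\ne\beta$, then an edge at $\phi(v)$ would have two preimages at $v$.
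\end{proof}

\subsection{Linked edges.}

\begin{definition}[Linked edge, pentagon]
An edge $uv$ of $\pg_\alpha$ is \emph{linked at $\alpha$} if there are disjoint (possibly equal) curves $\gamma$ of $X(u,\alpha)$ and $\delta$ of $X(v,\alpha)$, both different from $\alpha$.

A \emph{pentagon} over a multicurve $T$ is a cyclic sequence of five curves in which each consecutive pair completes $T$ to a pants decomposition.
\end{definition}

\begin{lemma}[Existence of linked edges]\label{linked}
\mbox{}
\begin{enumerate}
\item[(a)] The endpoints of any edge of $\pg_\alpha$ are joined, within the Farey graph of that edge, by a path of one or two edges linked at $\alpha$.
\item[(b)] If $\alpha$ and $\beta$ touch in $u$, they belong to a pentagon over $u-\{\alpha,\beta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an edge from $u=T\cup\{\alpha,\beta\}$ to $v=T\cup\{\alpha,\beta'\}$. If $\alpha$ and $\beta$ do not touch, then $X(u,\alpha)=X(v,\alpha)$ and we take $\gamma=\delta$. So assume that they touch, and let $W$ be the component of $\Sigma-T$ containing them.

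\emph{Case 1: just one pair of pants $P$ of $u$ has both $\alpha$ and $\beta$ as cuffs.} Let $\gamma$ be a Farey neighbour of $\alpha$ in $X(u,\alpha)$. The curves $\gamma$ and $\beta'$ meet only in $P$, where each is a single arc. If both $X(u,\alpha)$ and $X(u,\beta)$ are four-holed spheres, then $\chi(W)=-3$; each arc returns to the cuff it starts from, and they can be drawn to meet twice. If one piece is a torus, then $\chi(W)=-2$; one arc joins two cuffs, the other has both ends on the third, and they can be drawn to meet once.

Either way $\chi(\gamma\cup\beta')>\chi(W)$, so $\gamma$ and $\beta'$ do not fill $W$. Let $\delta$ be a curve of $W$ disjoint from both. The curve $\beta'$ crosses $\beta$ and is disjoint from $\alpha$, so it crosses $\gamma$ by (F2). Each of $\alpha,\beta,\gamma,\beta'$ therefore crosses $\gamma$ or $\beta'$, and so differs from $\delta$. Hence $(\alpha,\beta,\gamma,\delta,\beta')$ is a pentagon over $T$, and $\gamma,\delta$ show that $uv$ is linked at $\alpha$.

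\emph{Case 2: there are two such pairs of pants.} Then $X(u,\beta)$ is a four-holed sphere with two copies of $\alpha$ in its boundary. Complete $uv$ to a triangle $uvw$. By (F4), in one of $v,w$ these two copies are cuffs of the same pair of pants. Case 1 applies to both edges of the triangle at that vertex, which gives (a). One of these edges ends at $u$, and its pentagon gives (b).
\end{proof}

By (F1) and part (a), any two vertices containing $\alpha$ are joined by a path of edges linked at $\alpha$.

\section{Proof of Theorem B}\label{proofB}

\noindent{\bf Claim.} \emph{The curve $f_v(\alpha)$ is the same for all vertices $v$ containing $\alpha$.}

\begin{proof}
It suffices to compare the endpoints $u=T\cup\{\alpha,\beta\}$ and $v=T\cup\{\alpha,\beta'\}$ of an edge linked at $\alpha$ by curves $\gamma,\delta$. Put $u'=T\cup\{\gamma,\beta\}$ and $v'=T\cup\{\delta,\beta'\}$. One passes from $u'$ to $v'$ by changing one curve if $\gamma=\delta$, and otherwise by two such changes, through $T\cup\{\gamma,\delta\}$. Each change takes place in a Farey graph. By Lemma \ref{farey}, at most two curves of $\phi(u')$ are missing from $\phi(v')$.

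Suppose that $a=f_u(\alpha)$ and $a'=f_v(\alpha)$ are different. The edge $\phi(uv)$ replaces $b=f_u(\beta)$ by $b'=f_v(\beta')$. As $f_u$ and $f_v$ are injective, $a\neq b$ and $a'\neq b'$, so $a$ and $a'$ belong to both of its endpoints. By Lemma \ref{farey} we may write
\begin{align*}
\phi(u)&=R\cup\{a,a',b\}, & \phi(v)&=R\cup\{a,a',b'\},\\
\phi(u')&=R\cup\{c,a',b\}, & \phi(v')&=R\cup\{a,c',b'\},
\end{align*}
with $c\ne a$ and $c'\ne a'$. Now $c,a',b$ cross $a,c',b'$ respectively. So three curves of $\phi(u')$ are missing from $\phi(v')$, a contradiction.
\end{proof}

Set $f(\alpha)=f_v(\alpha)$. Along an edge that replaces $\beta$ by $\beta'$, both $\phi(v)$ and its subset $f(v)$ lose $f(\beta)$ and gain $f(\beta')$. By (F1), the multicurve $Q=\phi(v)-f(v)$ is thus independent of $v$. This proves (1), and shows that $\phi(\pg_M)\subset\pg_{f(M)\cup Q}$.

If $v\in\pg_M$, an edge of $\pg_{f(M)\cup Q}$ at $\phi(v)$ changes a curve $f(\alpha)$ with $\alpha\in v-M$. It therefore lies in $\phi(F(v,\alpha))\subset\phi(\pg_M)$. As $\pg_{f(M)\cup Q}$ is connected, it equals $\phi(\pg_M)$. The last assertion of (2) is Lemma \ref{farey}. \qed

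\section{Two consequences of Theorem B}\label{conseq}

By Theorem B, the map $f$ sends disjoint curves to disjoint curves. It also sends the curves of $X(v,\alpha)$ to those of $X(\phi(v),f(\alpha))$ by an isomorphism of Farey graphs. Let $\varepsilon(v,\alpha)$ be the sign of this isomorphism.

\begin{lemma}[Touching]\label{touch}
Two curves $\alpha,\beta\in v$ touch in $v$ if and only if $f(\alpha),f(\beta)$ touch in $\phi(v)$.
\end{lemma}

\begin{proof}
Suppose that $\alpha,\beta$ do not touch, and take a curve $\beta'\neq\beta$ of $X(v,\beta)$. It is disjoint from all curves of $X(v,\alpha)$. So $f(\beta')$ is disjoint from all curves of $X(\phi(v),f(\alpha))$, while it crosses $f(\beta)$. By (F2), $f(\beta)$ is not a boundary curve of that piece.

Suppose that $\alpha,\beta$ touch but their images do not. Then the images of the five curves in Lemma \ref{linked}(b) lie alternately in the disjoint pieces $X(\phi(v),f(\alpha))$ and $X(\phi(v),f(\beta))$. This is impossible, as five is odd.
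\end{proof}

\begin{lemma}[Twisting]\label{twist}
Assume that all components of $\Sigma_1$ have complexity at least $2$, and let $v$ be any vertex. Then $X(v,\alpha)$ is homeomorphic to $X(\phi(v),f(\alpha))$ for each $\alpha\in v$, and $\varepsilon(v,\alpha)$ is the same for all $\alpha\in v$ in a given component of $\Sigma_1$.
\end{lemma}

\begin{proof}
Define the \emph{multiplier}
\[
m(v,\alpha)=\varepsilon(v,\alpha)\,\frac{k\big(X(v,\alpha)\big)}{k\big(X(\phi(v),f(\alpha))\big)}\ \in\ \{\pm\tfrac12,\pm1,\pm2\}.
\]
It depends only on the graph $F(v,\alpha)$. Give $\alpha$ and $f(\alpha)$ slope $\infty$, so that $f$ reads $x\mapsto\varepsilon x+n$. Then (F3) gives
\begin{equation}\label{eq}
f(t_\alpha^2\gamma)=t_{f(\alpha)}^{2m(v,\alpha)}f(\gamma)\qquad\text{for every curve $\gamma$ of }X(v,\alpha).
\end{equation}

Let $uw$ be an edge linked at $\alpha$ by $\gamma,\delta$, and put $m=m(u,\alpha)$, $m'=m(w,\alpha)$ and $t=t_{f(\alpha)}$. The curves $t_\alpha^2\gamma$ and $t_\alpha^2\delta$ are disjoint. By (\ref{eq}), so are $t^{2m}f(\gamma)$ and $t^{2m'}f(\delta)$. Thus $f(\gamma)$, which crosses $f(\alpha)$, is disjoint from the two curves
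\[f(\delta)\quad\text{and}\quad t^{2m'-2m}f(\delta)\]
of $X(\phi(w),f(\alpha))$. By (F2) they coincide, and since $f(\delta)\ne f(\alpha)$ we get $m=m'$.

It follows that $m(v,\alpha)=m(\alpha)$ depends only on $\alpha$, and that curves of a common piece have equal multipliers. In a pentagon, curves two steps apart lie in a common piece, so all five multipliers agree. By Lemma \ref{linked}(b), touching curves have equal multipliers. Hence $m$ is constant on the curves of $v$ in each component of $\Sigma_1$.

Each component contains two touching curves of $v$, and their images touch by Lemma \ref{touch}. If $|m|=\frac12$, the pieces of both curves are tori. If $|m|=2$, the pieces of both images are tori. Neither is possible, so $m=\pm1$, and both assertions follow.
\end{proof}

\section{Proof of Theorem A}\label{proofA}

Remove an open regular neighbourhood of $Q$ from $\Sigma_2$, and discard the components that are pairs of pants. What remains is a $\pi_1$-injective subsurface, disjoint from $Q$, whose pants graph is $\pg_Q$. We replace $\Sigma_2$ by this subsurface, so that $\phi(u)=f(u)$ for every vertex $u$. It now suffices to show that $f$ is induced by a homeomorphism $\Sigma_1\to\Sigma_2$.

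Fix a pants decomposition $v$ of $\Sigma_1$ in which every curve either is separating or has a torus as its piece. To obtain one, cut off $g$ disjoint one-holed tori from each component of genus $g$, and extend their boundary curves to a pants decomposition.

\medskip

\noindent{\bf Claim I.} \emph{There is a homeomorphism $h:\Sigma_1\to\Sigma_2$ such that, for each $\alpha\in v$, we have $h(\alpha)=f(\alpha)$ and $h$ has sign $\varepsilon(v,\alpha)$ on $X(v,\alpha)$.}

\begin{proof}
The \emph{dual graph} of $v$ has a vertex for each pair of pants and an edge for each curve. Its loops are the curves with torus pieces, so by our choice it is a forest with loops attached.

By Lemma \ref{twist}, $f$ matches the loops of $v$ with those of $\phi(v)$. Moreover, if $f(\alpha)$ is nonseparating then so is $\alpha$. Indeed, $f(\alpha)$ then has a torus piece in some pants decomposition. By Theorem B(2) this decomposition is $\phi(u)$ for some $u$ containing $\alpha$, and $X(u,\alpha)$ is a torus by Lemma \ref{twist}. So the dual graph of $\phi(v)$ is also a forest with loops attached.

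By Lemma \ref{touch}, the bijection $f$ between the edges of the two graphs preserves touching in both directions. It therefore comes from a graph isomorphism, by the following easy case of an argument of Whitney \cite{Whi}. In either graph, each edge touches another, two edges share at most one vertex, and pairwise touching edges have a common vertex. So the vertices that meet at least two edges correspond to the maximal sets of pairwise touching edges. The other vertices are leaves, and correspond to the non-loop edges that lie in only one such set. Both descriptions are preserved by $f$.

Now map each pair of pants of $v$ to its partner, matching cuffs as the isomorphism prescribes, and glue these maps. On each component of $\Sigma_1$ we are free to take them all orientation-preserving or all orientation-reversing. We choose according to the common sign given by Lemma \ref{twist}.
\end{proof}

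After composing with $h^{-1}$, we may assume that $\Sigma_2=\Sigma_1$, that $f$ fixes each $\alpha\in v$, and that $f$ acts on $X(v,\alpha)$ as $x\mapsto x+n_\alpha$, where $\alpha$ has slope $\infty$.

\medskip

\noindent{\bf Claim II.} \emph{For each $\alpha\in v$, some homeomorphism of $\Sigma_1$ acts on $X(v,\alpha)$ as $x\mapsto x+n_\alpha$ and fixes all curves of the other pieces of $v$.}

\begin{proof}
A power of $t_\alpha$ will do if $X=X(v,\alpha)$ is a torus or $n_\alpha$ is even. So let $X$ be a four-holed sphere, in which case $\alpha$ is separating.

Suppose that $\alpha$ cuts off a pair of pants or a one-holed torus from $\Sigma_1$. Then there is a half twist about $\alpha$ supported on that side. In the first case it exchanges the other two cuffs. In the second it is the elliptic involution of the torus, extended over a collar, and it fixes every curve of the torus. In both cases it preserves $X$ and has square $t_\alpha$, so it acts on $X$ as $x\mapsto x+1$. Its $n_\alpha$-th power is as required.

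Otherwise $X$ has separating boundary curves $\beta_1,\beta_2\in v$ on opposite sides of $\alpha$, and we show that $n_\alpha$ is even. No pair of pants of $v$ has both $\beta_1$ and $\beta_2$ as cuffs. So, for a curve $\gamma$ of $X$, they touch in $(v-\alpha)\cup\gamma$ exactly when $\gamma$ pairs them together. By (F4) for the triangles $\{\infty,x,x+1\}$, the integer slopes with this property form one parity class. By Lemma \ref{touch}, $f$ preserves this class.
\end{proof}

Call a vertex $u$ \emph{settled} if $f$ fixes every curve of every piece of $u$. After composing with the inverses of the homeomorphisms in Claim II, we may assume that $v$ is settled.

\medskip

\noindent{\bf Claim III.} \emph{Every neighbour $w$ of a settled vertex $u$ is settled.}

\begin{proof}
The Farey graph $F$ of the edge $uw$ is fixed pointwise by $\phi$, and the piece of the new curve of $w$ is a piece of $u$. It remains to treat $X(w,\alpha)$ for $\alpha\in u\cap w$. By Lemma \ref{linked}(a), it suffices to consider an edge $u_1u_2$ of $F$ linked at $\alpha$ by curves $\gamma,\delta$, and to show that if $f$ fixes the curves of $X(u_1,\alpha)$ then it fixes those of $X(u_2,\alpha)$.

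Since $\phi(u_2)=u_2$ and $f(\alpha)=\alpha$, the map $f$ acts on the curves of $X(u_2,\alpha)$ by an automorphism of the Farey graph. For each $n\in\mathbb{Z}$, the curve $t_\alpha^n\gamma=f(t_\alpha^n\gamma)$ crosses $\alpha$ and is disjoint from both $t_\alpha^n\delta$ and $f(t_\alpha^n\delta)$. By (F2), $f(t_\alpha^n\delta)=t_\alpha^n\delta$. The automorphism fixes infinitely many vertices, so it is the identity.
\end{proof}

By (F1) every vertex is settled, and so $f$ is the identity. We have altered the original map only by composing it with homeomorphisms. It is therefore induced by a homeomorphism, and Theorem A is proved. \qed

\end{document}
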